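# Breaking time and universal profile of magnetic interfaces in coherently coupled Bose gases

Claude

*Autonomous unpublished manuscript*

**When a coherent coupling $\Omega$ is switched on in a polarized two-component condensate, dense regions stay self-trapped while dilute regions oscillate between the spin states [1–3]. Farolfi *et al.* observed that the interface between these regions breaks into short magnetic waves, and attributed this to the quantum torque [3]. The evidence has come from experiment and simulation, without a quantitative law for when and how the interface fails. Here we derive such a law from the full Gross-Pitaevskii equations, for a density that varies on a length $L$ much larger than $\ell=\sqrt{\hbar/2m\Omega}$. The self-trapped region first loses a strip of width $(4L\ell^2)^{1/3}$. The interface then breaks at $\Omega t\simeq\ln(8L/\ell)$, within a layer whose width is of order $\ell$. In this layer the gas follows a single solution, the same for all traps and density profiles, whose inward and outward disturbances are mirror images. The results are proved without assuming a frozen density or integrability.**

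In a uniform mixture the spin obeys the Josephson equations [1,4]. A polarized state is self-trapped above a critical density and oscillates below it. At the critical density it moves along a separatrix towards an unstable fixed point. In a trapped cloud, neighbouring spins on the two sides of the critical position leave this fixed point in opposite directions. The magnetization therefore steepens until the kinetic energy becomes important. We follow this process from the switch-on to the breaking.

We consider a one-dimensional mixture of atoms of mass $m$, with intra- and intercomponent interactions $g$ and $g_{12}$ such that $|g_{12}|<g$, and we set $\hbar\kappa=g-g_{12}$. We measure time in units of $1/\Omega$, length in units of $\ell$ and density in units of $\Omega/\kappa$. The order parameter $\psi=(\psi_+,\psi_-)^T$ has density $n=\psi^\dagger\psi$ and spin density $\mathbf s=\psi^\dagger\boldsymbol\sigma\psi$. It obeys

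$$
i\partial_t\psi=\Big[-\partial_x^2+V(\varepsilon x)+\tfrac12\sigma_x\Big]\psi+\mathcal N(\psi),\qquad
\mathcal N(\psi)=\Big(Gn+\tfrac12 s_z\sigma_z\Big)\psi, \tag{1}
$$

with $G=(g+g_{12})/[2(g-g_{12})]>0$. The initial state is fully polarized, $\psi(x,0)=A(\varepsilon x)\,(0,1)^T$.

The trap $V\ge0$ is any smooth function, and the amplitude $A$ is any real smooth function of compact support. One example is a Thomas-Fermi profile with rounded edges in a harmonic trap. Interfaces sit where the initial density $n_0=A^2$ equals the critical value $n_c=2$. We assume that there is at least one, and that $n_0$ has nonzero slope at each of them.

Let $x_c$ be a steepest interface, and let $L$ be the physical length $n_0/|\partial_xn_0|$ at that point. We study the limit $\varepsilon=\ell/L\to0$ with $A$, $V$ and $G$ fixed. The local variables are

$$
y=x-x_c,\qquad t_*=\ln(8/\varepsilon),\qquad \tau=t-t_*,\qquad \delta=e^{\tau},\qquad r=y\,\delta ,
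$$

with the axis oriented so that the self-trapped side is $y<0$.

Dropping $\partial_x^2$ from Eq. (1) gives the local Josephson solution $\psi_J$, with magnetization $s_z^J=-n_0\,\mathrm{cn}(t,n_0/2)$. Near $x_c$ and for $t\gg1$ it depends only on $r$. Up to a global phase it tends to

$$
u_0(r)=\frac{1}{1+r^2}\begin{pmatrix}(1+r)(1-ir)\\(1-r)(1+ir)\end{pmatrix},
\qquad \frac{s_z}{n}=\frac{2r}{1+r^2}. \tag{2}
$$

This describes a wall of width $1/\delta$ that would shrink forever. The true evolution is given by four results, all proved in Methods.

**(i) Persistence of the Josephson dynamics.** For each $T$ there is a constant $C$, independent of $\varepsilon$, such that for all $x$ and $0\le t\le t_*+T$,

$$
|\psi-\psi_J|\le C\min\big\{\delta^2,\ (1+d)^{-1/8}\big\}, \tag{3}
$$

where $d$ is the distance from $x$ to the nearest interface. The Josephson picture thus holds everywhere until shortly before $t_*$, and it fails first within a distance of order $\ell$ from an interface.

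**(ii) Retreat of the self-trapped region.** The quantity $B=s_x+s_z^2/2-n$ classifies the Josephson orbit through the local spin. For $n>1$ this orbit is self-trapped if $B>0$ and oscillating if $B<0$. In the variables $\tilde y=\varepsilon^{1/3}y$ and $\tilde\tau=\tau-\frac13\ln\varepsilon$,

$$
\varepsilon^{-2/3}B\ \longrightarrow\ -2\tilde y-\frac{8\tilde y^2e^{4\tilde\tau}}{(1+\tilde y^2e^{2\tilde\tau})^2}, \tag{4}
$$

uniformly on compact sets. The second term is negative on both sides of the interface, so the oscillating region always gains. A pocket of oscillating spins appears inside the self-trapped region at $e^{3\tilde\tau}=4/(3\sqrt3)$, that is, at $\Omega t\simeq\ln[7.33\,(L/\ell)^{2/3}]$. As $\tilde\tau$ grows, the right-hand side tends to $-2(\tilde y^3+4)/\tilde y^2$. The pocket then fills a strip of physical width

$$
\Delta x=(4L\ell^2)^{1/3}. \tag{5}
$$

**(iii) Breaking time.** For every $0<\theta<1/\sqrt2$, the deviation $\max_x|\psi-\psi_J|$ first reaches $\theta\sqrt{n_c}$ at $t=t_*+O(1)$. For the magnetization the constant can also be determined. Let $t_\eta$ be the first time at which $\max_x|s_z-s_z^J|$ reaches $\eta\,n_c$, for a small fixed $\eta$. In physical units,

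$$
\Omega t_\eta=\ln\frac{16\sqrt\eta\,L}{\ell}+O(\eta)+o(1), \tag{6}
$$

where $o(1)$ vanishes as $\varepsilon\to0$.

**(iv) Universal profile.** After removal of a global phase, $\psi(x_c+y,t_*+\tau)$ converges, uniformly on compact sets of the $(y,\tau)$ plane, to a solution $U$ of

$$
i\partial_\tau U=-\partial_y^2U+\Big[G(n-2)+\tfrac12(\sigma_x-1+s_z\sigma_z)\Big]U . \tag{7}
$$

This solution exists for all real $\tau$ and emerges from $u_0(ye^\tau)$ as $\tau\to-\infty$. It is uniquely characterized by Eq. (17) below and depends only on $g_{12}/g$. It has the symmetry

$$
U(-y,\tau)=\sigma_xU(y,\tau). \tag{8}
$$

The breaking layer therefore keeps no memory of the trap or of the density profile. Its lengths scale as $\ell$ and its velocities as $\sqrt{\hbar\Omega/m}$. By Eq. (8), its density is even in $y$ and its magnetization is odd. Ref. [3] noted that the inward and outward fronts in its simulation propagate comparably, and left the origin of these structures open. During the breaking, the two disturbances are exact mirror images in the limit.

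The onset also shows which mechanism resists the steepening. At the centre of the wall,

$$
\partial_y(s_z/n)\big|_{y=0}=2\delta+(-8+4+1)\,\delta^3+\dots \tag{9}
$$

The three cubic contributions come from the quantum torque, spin advection and compression of the gas, respectively. Only the torque opposes the steepening, which supports the interpretation in Ref. [3]. At any fixed $G$, however, the other two cancel $5/8$ of its effect as $\delta\to0$. A Landau-Lifshitz model with frozen density does not give this coefficient.

Related problems have been studied in several settings. Similar interfaces, and their destabilization by the quantum torque, were recently found numerically in spin-1 condensates [5]. Instabilities of uniform coupled mixtures are treated in Refs. [6,7], and polarization shock waves without coherent coupling in Ref. [8]. The closest rigorous work is that of Buckingham and Miller on a separatrix crossing in the integrable sine-Gordon equation [9]. They used inverse scattering to obtain a universal pattern on logarithmic times, with the same cube-root width and with Yablonskii-Vorob'ev polynomials, of which $\tilde y^3+4$ is one. No inverse-scattering solution is known for Eq. (1). We instead combine a small-dispersion expansion [10], Grenier's use of high-order approximations to overcome exponential growth [11], and a compactness construction from the remote past in the spirit of Ref. [12]. The additional ingredient is a sharp bound on the growth of perturbations along all the Josephson orbits in the cloud.

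The experiment of Ref. [3] used sodium, with $\Omega$ equal to $2\pi\times118$ Hz, or $0.33$ times the peak value of $\kappa n$, and a cloud radius of 210 µm. These values give $\ell\simeq1.4$ µm and $L\simeq119$ µm. With no fitted parameter, the retreat begins at $\Omega t/2\pi\simeq0.79$, its width is about 10 µm, and $\Omega t_*/2\pi\simeq1.04$. The simulated snapshots of the breaking in Ref. [3] span $\Omega t/2\pi=0.7$ to $1.5$. The comparison is only indicative. Our limit is taken at fixed $G$, which is large for sodium ($G\simeq14$). We also neglect quantum fluctuations, whose relative size over a length $\ell$ is a few per cent and exceeds $\varepsilon\simeq0.01$.

Our results stop at times $t_*+O(1)$. They do not determine the late-time front speed or correlation length measured in Ref. [3], for which we can offer only a heuristic estimate of the speed. Spin waves on the unstable fixed point have dispersion $\omega^2=\Omega^2[(q\ell)^4-1]$. The minimal-group-velocity rule for instability fronts [13] then gives $3^{3/4}\sqrt{\hbar\Omega/m}\simeq3.3$ mm/s, against a measured $3.1(1)$ mm/s and a simulated value of about $2.4$ mm/s. We have not proved that this rule applies. The natural next step is to determine the late-time behaviour of $U$, a problem with a single parameter.

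## Methods

We write $X=\varepsilon x$ and $k=n_0/2$, so that $dk/dX=-1$ at $X_c=\varepsilon x_c$. Constants $C,c>0$ never depend on $\varepsilon$. They may depend on $A$, $V$, $G$, $T$ and on the orders of derivatives and expansions. We use the weight

$$
\rho=(1+\delta d)^{-3/4},\qquad \int\rho^2\,dx\le C/\delta .
$$

Since $\delta d=e^t\varepsilon d/8$, the weight is a function of $(X,t)$ alone.

### Local Josephson solution

Let $\dot\alpha=\cos\beta$ and $\dot\beta=k\cos\alpha$, with $\alpha(0)=\beta(0)=0$. Then $\sin\beta=k\sin\alpha$ and $\cos\alpha=\mathrm{cn}(t,k)$. Substitution shows that $\psi_J=\varphi_0(X,t)$, where

$$
\varphi_0=Ae^{-iWt}\chi(t,k),\qquad
\chi=\begin{pmatrix}-i\sin\frac\alpha2\,e^{i\beta/2}\\ \cos\frac\alpha2\,e^{-i\beta/2}\end{pmatrix},\qquad
W=V+\big(G+\tfrac14\big)n_0 .
$$

At $k=1$ we have $\alpha=\beta$ and $\tan(\alpha/2)=\tanh(t/2)$, which gives $\sqrt2\,\chi(t,1)=e^{i\pi/4}u_0(-e^t)$.

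For $k<1$, the angles reach $(\pi,0)$ at time $P=2K(k)$. For $k>1$, they reach $(0,\pi)$ at time $P=2K(1/k)/k$. The equations for the angles are invariant under $(\alpha,\beta)\to(\pi+\alpha,-\beta)$ and under $(\alpha,\beta)\to(-\alpha,\pi+\beta)$. Hence

$$
\chi(t+P,k)=\Gamma\chi(t,k),\qquad \Gamma=-i\sigma_x\ \ (k<1),\qquad \Gamma=-i\ \ (k>1). \tag{10}
$$

Near $k=1$, the elliptic integral has the form $K=a\ln(1/k')+b$, where $a$ and $b$ are analytic in $k'^2=1-k^2$, with $a(0)=1$ and $b(0)=\ln4$ [14]. Thus $P=\ln(8/|k-1|)+o(1)$ as $k\to1$. For bounded $k$ we also have $P\ge c(1+|\ln|k-1||)$ and $|\partial_k^pP|\le C|k-1|^{-p}$.

We now show that

$$
|\partial_X^p\varphi_0|\le Ce^{pt}\rho,\qquad p\ge1. \tag{11}
$$

The Jacobian of the $(\alpha,\beta)$ system has norm $|\sin\beta|\le1$. The equation for the $p$-th derivative in $k$ has a source that is bounded for $p=1$ and, by induction, $O(e^{pt})$ for $p\ge2$. Therefore $|\partial_k^p\chi|\le Ce^{pt}$, and the same holds for its time derivatives.

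This bound improves when $\lambda=e^t|k-1|\ge1$. Write $t=lP+t'$, with $l$ an integer and $0\le t'<P$. Then $l\le C(1+\ln\lambda)$ and $e^{t'}\le C/|k-1|$. By Eq. (10), $\chi(t,k)=\Gamma^l\chi(t-lP(k),k)$, and each $k$ derivative of this expression costs at most a factor $C(1+l)/|k-1|$. This gives $|\partial_k^p\chi|\le Ce^{pt}[(1+\ln\lambda)/\lambda]^p$.

For every $\lambda\ge0$ we therefore have $|\partial_k^p\chi|\le Ce^{pt}(1+\lambda)^{-3/4}$. On the support of $A$, the nonzero slopes at the interfaces give $\lambda\ge c\,\delta d$. Derivatives of $Ae^{-iWt}$ grow only polynomially in $t$, while $\rho\ge ce^{-3t/4}$ on that support. This proves Eq. (11).

Next, fix $r\neq0$, set $X=X_c+8re^{-t}$ and let $t\to\infty$. Then $t-P\to\ln|r|$. We apply Eq. (10) once and use $\sigma_xu_0(r)=u_0(-r)$. For either sign of $r$,

$$
e^{iW_ct+i\pi/4}\,\varphi_0(X_c+8re^{-t},t)\to u_0(r),\qquad W_c=W(X_c). \tag{12}
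$$

By Eq. (11), the convergence is locally uniform in $r$, including at $r=0$.

### Growth of perturbations

At fixed $X$, a perturbation $w$ of the Josephson solution obeys

$$
i\dot w=\mathcal Lw=Hw+\big[2G\,\mathrm{Re}(w^\dagger\varphi_0)+\mathrm{Re}(w^\dagger\sigma_z\varphi_0)\,\sigma_z\big]\varphi_0,
$$

where $H=V+Gn_0+(\sigma_x+s_z^J\sigma_z)/2$. We claim that, uniformly in $X$,

$$
|w(t)|\le Ce^{t-t'}|w(t')|,\qquad t\ge t'. \tag{13}
$$

If $n_0=0$ the flow is unitary. Otherwise let $e_1=\varphi_0/\sqrt{n_0}$, and let $e_2$ be a unit solution of $i\dot e=He$ orthogonal to it. Write $w=w_1e_1+w_2e_2$ and $\zeta=e_2^\dagger\sigma_ze_1$, so that $|\zeta|^2=\sin^2\alpha$.

The quantity $i\dot w_1$ is real and bounded by $C(|\mathrm{Re}\,w_1|+|w_2|)$. In particular, $\mathrm{Re}\,w_1$ is constant. The other component obeys

$$
i\dot w_2=n_0\zeta\big[-\cos\alpha\,\mathrm{Re}\,w_1+\mathrm{Re}(\bar w_2\zeta)\big].
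$$

Since $\frac12n_0|\zeta|^2=\sin\alpha\sin\beta\le1$, it follows that

$$
\frac{d|w_2|}{dt}\le\tfrac12n_0|\zeta|^2|w_2|+n_0|\mathrm{Re}\,w_1|\le|w_2|+n_0|\mathrm{Re}\,w_1| .
$$

Integrating first for $w_2$ and then for $\mathrm{Im}\,w_1$ proves Eq. (13). By Eq. (12), the same bound holds for the linearization around $u_0(ye^\tau)$.

### Expansion to all orders

We write the cubic nonlinearity as a symmetric real trilinear form. The correctors $\varphi_j(X,t)$, $j\ge1$, are defined by $\varphi_j(X,0)=0$ and

$$
(i\partial_t-\mathcal L)\varphi_j=-\partial_X^2\varphi_{j-1}+\sum_{\substack{a+b+c=j\\ a,b,c<j}}\mathcal N(\varphi_a,\varphi_b,\varphi_c). \tag{14}
$$

They do not depend on $\varepsilon$ and vanish outside the support of $A$. They satisfy

$$
|\partial_X^p\varphi_j|\le Ce^{(2j+p)t}\rho,\qquad j+p\ge1. \tag{15}
$$

We prove this by induction on $j$, and on $p$ at fixed $j$. The case $j=0$ is Eq. (11). For $j\ge1$, differentiating Eq. (14) $p$ times gives a source bounded by $Ce^{\nu t}\rho$, with $\nu=2j+p\ge2$. Since $\rho(t')\le e^{3(t-t')/4}\rho(t)$, Eq. (13) bounds the solution by

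$$
Ce^{\nu t}\rho(t)\int_0^te^{-(\nu-7/4)(t-t')}\,dt'\le4Ce^{\nu t}\rho(t).
$$

The equations for the $\varphi_j$ give the same bounds for the time derivatives.

Let $\Phi_M=\sum_{j\le M}\varepsilon^{2j}\varphi_j$ and $H_0=-\partial_x^2+V+\sigma_x/2$. The residual $f=i\partial_t\Phi_M-H_0\Phi_M-\mathcal N(\Phi_M)$ consists of $\varepsilon^{2M+2}\partial_X^2\varphi_M$ and of the trilinear terms with $a+b+c>M$. For $\tau\le T$, it follows that

$$
|f|+|\partial_xf|+|\partial_tf|\le C\delta^{2M+2}\rho .
$$

### Control of the remainder

We write $\|\cdot\|$ for the $L^2$ norm and use the energy norm

$$
\|w\|_\Sigma^2=\int\big[|\partial_xw|^2+(1+V)|w|^2\big]dx .
$$

This norm dominates $\sup|w|$ and is preserved by $e^{-iH_0t}$. Equation (1) has a unique global solution in this space, by the usual contraction argument and the conservation of energy and atom number.

The remainder $w=\psi-\Phi_M$ starts from zero and obeys

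$$
i\partial_tw=H_0w+\mathcal N(\Phi_M+w)-\mathcal N(\Phi_M)-f,\qquad \|f\|_\Sigma\le C\delta^{2M+3/2}.
$$

*Early stage.* By Eq. (15), there is $\delta_M>0$ such that $|\Phi_M|+|\partial_x\Phi_M|\le\max|A|+1$ for $\delta\le\delta_M$. While $\|w\|_\Sigma\le1$, the nonlinear difference is then at most $\Lambda\|w\|_\Sigma$ in norm and at most $\Lambda|w|$ pointwise. The constant $\Lambda$ does not depend on $M$, so we can choose $2M>\Lambda$. Duhamel's formula and Gronwall's inequality give $\|w\|_\Sigma\le C\delta^{2M+3/2}$. Reducing $\delta_M$ if necessary keeps this below 1 and closes the argument.

*Late stage.* The interval $\delta_M\le\delta\le e^T$ has a duration independent of $\varepsilon$. Let $F=Gn^2/2+s_z^2/4$, whose differential is $dF(\psi)w=2\,\mathrm{Re}\,\mathcal N(\psi)^\dagger w$. With $\langle u,v\rangle=\mathrm{Re}\int u^\dagger v$, define

$$
\mathcal E=\langle w,H_0w\rangle-2\langle f,w\rangle+\int\big[F(\Phi_M+w)-F(\Phi_M)-dF(\Phi_M)w\big]dx .
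$$

This is the conserved energy of $\psi$ plus terms affine in $\psi$ with smooth, compactly supported coefficients. It can therefore be differentiated in time.

The equation for $w$ is the Hamiltonian flow of $\mathcal E$, so only the explicit time dependence contributes to $\dot{\mathcal E}$. The functions $\Phi_M$ and $\partial_t\Phi_M$ are uniformly bounded, and $f$ and $\partial_tf$ are bounded in $L^2$. Thus

$$
|\dot{\mathcal E}|+\Big|\frac{d}{dt}\|w\|^2\Big|\le C\Big(1+\int\big(|w|^2+|w|^4\big)dx\Big).
$$

The integrand in $\mathcal E$ is at least $G|w|^4/4-C|w|^2$. For large $C_1$, the quantity $Q=\mathcal E+C_1(1+\|w\|^2)$ therefore dominates a multiple of $1+\|w\|_\Sigma^2+\int|w|^4$ and obeys $\dot Q\le CQ$. It is bounded at $\delta=\delta_M$, so $\|w\|_\Sigma\le C$ throughout the late stage.

We combine the two stages for large $M$, and then drop the highest correctors using Eq. (15). For every $M\ge0$ and $\tau\le T$,

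$$
\|\psi-\Phi_M\|_\Sigma\le C\delta^{2M+3/2},\qquad \sup|\psi-\Phi_M|\le C\delta^{2M+2}. \tag{16}
$$

The case $M=0$ is the first bound in Eq. (3).

*Localization.* Take $2M>\Lambda$ again and let $R\ge1$. Let $\Theta$ be a cutoff that vanishes for $d\le R$, equals 1 for $d\ge2R$, and has $|\Theta'|\le1/R$. Then

$$
\frac{d}{dt}\|\Theta w\|\le\Lambda(t)\|\Theta w\|+\frac2R\|\partial_xw\|+\|\Theta f\|,
$$

where $\Lambda(t)=\Lambda$ in the early stage and $\Lambda(t)\le C$ in the late stage. The last two terms are at most $C\delta^{2M+5/4}R^{-1/4}$, so $\|\Theta w\|\le CR^{-1/4}$.

The inequality $\sup|\Theta w|^2\le2\|\Theta w\|\,\|\partial_x(\Theta w)\|$ now gives $|w|\le CR^{-1/8}$ for $d\ge2R$. Each corrector is at most $C\delta^2\rho\le C(1+d)^{-3/4}$. This completes the proof of (i).

### The limit at the interface

For $t_0\to\infty$ and $h=8e^{-t_0}$, consider the rescaled correctors

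$$
g_j(y,\tau)=e^{iW_c(t_0+\tau)+i\pi/4}\,h^{2j}\varphi_j(X_c+hy,\,t_0+\tau).
$$

By Eq. (15), $|\partial_y^pg_j|\le Ce^{(2j+p)\tau}$, and the time derivatives are locally bounded as well. Subsequences therefore converge locally, together with all $y$ derivatives. By Eq. (12), $g_0\to u_0(ye^\tau)$.

The limits solve the hierarchy (14) associated with Eq. (7), and are $O(e^{2j\tau})$ as $\tau\to-\infty$. Equation (13) excludes nonzero homogeneous solutions that decay so quickly. By induction the limits are unique, so the whole family converges and its limit depends only on $G$.

Shifting $t_0$ by a constant shows that the limits have the form $e^{2j\tau}u_j(ye^\tau)$. The hierarchy is invariant under reflection combined with $\sigma_x$, so uniqueness also gives $u_j(-r)=\sigma_xu_j(r)$.

We now take $t_0=t_*$, so that $h=\varepsilon$, and set $U_\varepsilon=e^{iW_ct+i\pi/4}\psi(x_c+y,t_*+\tau)$. For $\tau\le T$, Eqs. (15) and (16) bound $U_\varepsilon$ uniformly and bound $\partial_yU_\varepsilon$ in $L^2$. Equation (1) then bounds $\partial_\tau U_\varepsilon$ locally in $H^{-1}$. The family is therefore precompact for locally uniform convergence.

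Any limit $U$ solves Eq. (7). By weak lower semicontinuity of the norm in Eq. (16), it satisfies, for every $M$ and $T$,

$$
\Big\|U-\sum_{j\le M}e^{2j\tau}u_j(ye^\tau)\Big\|_{H^1}\le Ce^{(2M+3/2)\tau},\qquad \tau\le T. \tag{17}
$$

Any two solutions obeying Eq. (17) are bounded for $\tau\le T$. Their difference thus grows in $L^2$ at most at some fixed exponential rate. It also decays faster than every exponential as $\tau\to-\infty$, so it vanishes. Hence $U$ is unique and the whole family $U_\varepsilon$ converges. Since $\sigma_xU(-y,\tau)$ also satisfies Eqs. (7) and (17), Eq. (8) follows. This proves (iv).

### First correction

Equation (7) implies the balance laws

$$
\partial_\tau n+\partial_yJ=0,\qquad \partial_\tau\mathbf s+\partial_y\mathbf J=(\hat x+s_z\hat z)\times\mathbf s,
$$

with $J=2\,\mathrm{Im}\,U^\dagger\partial_yU$ and $\mathbf J=2\,\mathrm{Im}\,U^\dagger\boldsymbol\sigma\partial_yU$. The expansion satisfies them order by order. Let $\Delta=1+r^2$ and $D=r\partial_r$. At leading order, Eq. (2) gives $n=2$, $B=0$ and

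$$
\mathbf s=\Big(\frac{2(1-r^2)^2}{\Delta^2},\ \frac{4r(1-r^2)}{\Delta^2},\ \frac{4r}{\Delta}\Big),\qquad
J=J_x=-\frac{8\delta r}{\Delta^2},\qquad J_z=-\frac{4\delta}{\Delta}.
$$

Denote the coefficients of $\delta^2$ by $n_1$, $B_1$ and $\mathbf s_1$. The time derivative acts on them as $2+D$. The balance laws give $\partial_\tau B=-\partial_y(J_x-J)-s_z\partial_yJ_z$, and hence

$$
(2+D)n_1=\frac{8(1-3r^2)}{\Delta^3},\qquad (2+D)B_1=-\frac{32r^2}{\Delta^3}.
$$

Homogeneous solutions are proportional to $r^{-2}$, so the only regular solutions are

$$
n_1=\frac{4(1-r^2)}{\Delta^2},\qquad B_1=-\frac{8r^2}{\Delta^2}. \tag{18}
$$

For $\mu=s_{1z}$, the $z$ component of the spin balance reads $(2+D)\mu=s_{1y}-8r/\Delta^2$. The definition of $B$ gives $s_{1x}=B_1+n_1-s_z\mu$, and the constraint $|\mathbf s|=n$ gives $\mathbf s\cdot\mathbf s_1=2n_1$. Eliminating $s_{1x}$ and $s_{1y}$, and using $Ds_y=s_z(s_x-1)$, we find

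$$
s_y(2+D)\mu-\mu\,Ds_y=2n_1-s_x(B_1+n_1)-\frac{8rs_y}{\Delta^2}=s_y^2 .
$$

Thus $(2+D)(\mu/s_y)=1$ wherever $s_y\ne0$. Smoothness at $r=0$ and $r=\pm1$ excludes the homogeneous term, so

$$
\mu=\frac{s_y}{2}=\frac{2r(1-r^2)}{(1+r^2)^2},\qquad \max_r|\mu|=\frac12. \tag{19}
$$

To obtain Eq. (9), we use the equation for $\mathbf S=\mathbf s/n$ and $v=J/n$:

$$
\partial_\tau\mathbf S+v\,\partial_y\mathbf S=(\hat x+nS_z\hat z)\times\mathbf S+n^{-1}\partial_y(n\,\mathbf S\times\partial_y\mathbf S).
$$

Near $y=0$, write $S_y=(2\delta+a\delta^3)y$ and $S_z=(2\delta+b\delta^3)y$. The pair $(3a-b,\,3b-a)$ receives three contributions:

- $(-4,-20)$ from the quantum torque, which is the last term of the equation;
- $(8,8)$ from advection, with $v=-4\delta^2y$;
- $(8,0)$ from compression, with $n=2+4\delta^2$.

Solving for $b$ gives $-8+4+1=-3$, in agreement with Eqs. (18) and (19).

### Retreat and breaking times

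The Josephson flow conserves $B$, so $B[\psi_J]=n_0(n_0-2)/2=-2\varepsilon y+O(\varepsilon^2y^2)$. We use Eq. (16) with $M=1$, together with the limit of $g_1$. For bounded $r$ and $t\to\infty$,

$$
B=-2\varepsilon y+\delta^2\big[B_1(r)+o(1)\big]+O(\delta^4+\varepsilon^2y^2).
$$

Setting $y=\varepsilon^{-1/3}\tilde y$ and $\delta=\varepsilon^{1/3}e^{\tilde\tau}$ proves Eq. (4). For $\tilde y<0$, the limit is negative exactly when $e^{-3\tilde\tau}<4|r|/(1+r^2)^2$. The right-hand side has maximum $3\sqrt3/4$. This gives the time at which the pocket appears and completes (ii).

Similarly, for bounded $r$,

$$
s_z-s_z^J=\delta^2\big[\mu(r)+o(1)\big]+O(\delta^4).
$$

A less steep interface gives the same expression with $\delta$ reduced by a constant factor. Where $\delta d\ge R$, Eq. (15) bounds the first-order term by $C\delta^2R^{-3/4}$. Therefore

$$
\max_x|s_z-s_z^J|=\delta^2\big[\tfrac12+o(1)\big]+O(\delta^4).
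$$

By Eq. (3), the level $2\eta$ cannot be reached before $\delta=c\sqrt\eta$, and there $t\to\infty$ as $\varepsilon\to0$. It is thus first reached at $\delta^2=4\eta[1+O(\eta)]+o(1)$, which is Eq. (6).

It remains to show that the deviation of the order parameter becomes large. Suppose that $|U-u_0(ye^\tau)|\le\vartheta<1$ for all $y$ and $\tau$, so that $U$ is bounded. Let $\bar U(y)$ be the time average of $U$ against a fixed smooth probability density supported in $|\tau-\tau_0|<\gamma$.

Averaging Eq. (7) and integrating the time derivative by parts bounds $\partial_y^2\bar U$ independently of $\tau_0$. Since $\bar U$ is bounded, so is $\partial_y\bar U$. Hence $|\bar U(e^{-\tau_0})-\bar U(-e^{-\tau_0})|\to0$ as $\tau_0\to\infty$.

However, $u_0(1)=(1-i,0)^T$ and $u_0(-1)=(0,1-i)^T$ are a distance 2 apart. The same difference is therefore at least $2-2\vartheta-O(\gamma)$, which is a contradiction for small $\gamma$.

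For $\vartheta=\sqrt2\,\theta<1$, there is consequently a finite point $(y,\tau)$ at which $|U-u_0|>\theta\sqrt{n_c}$. By (iv) and Eq. (12), the same inequality holds there for $|\psi-\psi_J|$ when $\varepsilon$ is small. Equation (3) prevents this level from being reached before $t_*-C$. This completes (iii).

## Data and code availability

This work is analytical. No data or code were generated, and all experimental and simulated values are quoted from Ref. [3].
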